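\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bfseries The degree is not Diophantine\\[2pt] over the ring of complex polynomials}
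\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relation $\deg f=\deg g$ is not Diophantine over $\CC[t]$, and neither is its negation. This answers a question of Scanlon. It follows from a dichotomy: a Diophantine subset of $\CC[t]$ either has dimension at most that of the variety defining it, or contains families of unbounded dimension and degree. The same method shows that, over the function field of a complex curve, strong approximation implies $\Aff^1$-connectedness.
\end{abstract}

\section{Introduction}

Deciding which sets can be described by the solvability of polynomial equations over a ring is a problem about the distribution of integral points. For rings of functions, the answer depends heavily on the field of constants.

\begin{defi}
Let $R$ be a ring. A subset $D\subset R^r$ is \emph{Diophantine over $R$} if $D=\pi(V(R))$, where $V\subset\Aff^M_R$ is defined by finitely many equations and $\pi$ is the projection onto the first $r$ coordinates. We call $V$ a \emph{presentation} of $D$. When $R$ is a domain, the \emph{dimension} of the presentation is that of the generic fibre of $V$.
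\end{defi}

Over $\mathbf Z$, the Diophantine sets are the listable ones, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. Demeyer proved the same over $k[t]$ when $k$ is a finite field \cite{Dem07} or a number field \cite{Dem10}. In the second case his proof rests on a Diophantine definition of the degree. Equality of degrees is also Diophantine over $\mathbf R[t]$, by work of Denef \cite{Den} (see \cite[\S2]{GPP}). These two definitions use anisotropic quadratic forms over the constants, which are not available over $\CC$. The following question of Scanlon was recorded by Garcia-Fritz, Pasten and Pheidas \cite[Problem~1.1]{GPP}.

\begin{quest}\label{question}
Is the set $\{(f,g)\in\CC[t]^2:\deg f=\deg g\}$ Diophantine over $\CC[t]$?
\end{quest}

More is known over the field $\CC(t)$. Koll\'ar \cite{Kol} measures a set $D$ of functions by its \emph{Diophantine dimension} $\ddim D$: the least $e\le\infty$ such that $D$ lies in a countable union of algebraic families of dimension at most $e$. He proves \cite[Theorem~4]{Kol} that a Diophantine subset of $\CC(t)$ with a presentation of dimension $d$ either satisfies $\ddim D\le d$, or contains large families of functions with moving poles. From this, \cite[Theorem~1.8]{GPP} deduces that equality of the degrees of two maps $\PP^1\to\PP^1$ is not Diophantine over $\CC(t)$.

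Koll\'ar obtains new solutions by attaching rational curves to a section and smoothing the resulting comb. The attached curves create poles, so the new solutions are not polynomials. Indeed, this is how he shows that $\CC[t]$ is not Diophantine over $\CC(t)$. In this note we construct new solutions which remain integral, and we answer Question~\ref{question} in the negative.

\begin{restatable}{thm}{thmdegree}\label{thm:degree}
None of the four relations
\[
\deg f=\deg g,\qquad \deg f\ne\deg g,\qquad \deg f\le\deg g,\qquad \deg f<\deg g
\]
is Diophantine over $\CC[t]$.
\end{restatable}

The convention for $\deg 0$ plays no role here. The main step is an integral counterpart of Koll\'ar's dichotomy.

\begin{restatable}{thm}{thmdichotomy}\label{thm:dichotomy}
Let $D\subset\CC[t]$ be a Diophantine set with a presentation of dimension $d$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
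\item $\ddim D\le d$;
\item there are integers $m\ge0$ and $a\ge1$ such that, for every large $N$, the set $D$ contains an irreducible variety of dimension at least $N$ which consists of polynomials of degree $m+aN$ and on which the leading coefficient is not constant.
\end{enumerate}
\end{restatable}

The bound in (i) is optimal, as the set of polynomials $u_1+u_2t+\dots+u_dt^{d-1}$ with all $u_i$ units shows. Other conditions at infinity are ruled out in the same way.

\begin{cor}\label{cor:monic}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The set of monic polynomials is not Diophantine over $\CC[t]$.
\item Let $A\subset\mathbf N$ be infinite. If $\{f:\deg f\in A\}$ is Diophantine over $\CC[t]$, then $A$ contains an infinite arithmetic progression and meets every residue class modulo every positive integer. In particular, the polynomials of even degree do not form a Diophantine set.
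\end{enumerate}
\end{cor}

Now let $K$ be the function field of a smooth projective connected complex curve. For a finite non-empty set $S$ of places of $K$, let $\mathscr O_{K,S}$ be the ring of functions with no poles outside $S$. We determine which valuations are Diophantine over this ring.

\begin{restatable}{thm}{thmplaces}\label{thm:places}
Let $p$ be a place of $K$. The relation $v_p(f)\ge v_p(g)$ is Diophantine over $\mathscr O_{K,S}$ if and only if $p\notin S$.
\end{restatable}

Our last result is geometric. A $K$-variety $X$ satisfies \emph{strong approximation off $S$} if $X(K)$ is dense in the space of adelic points of $X$ outside $S$. We say that $X$ is \emph{$\Aff^1$-connected} if there are a $K$-variety $Y$ and a morphism $\gamma:Y\times\Aff^1\to X$ such that $y\mapsto(\gamma(y,0),\gamma(y,1))$ is a dominant map $Y\to X\times X$. Chen and Zhu asked whether $\Aff^1$-connectedness implies strong approximation \cite[Question~1.3]{CZ1}, and they established strong approximation for affine complete intersections of low degree \cite{CZ2}. We prove the reverse implication. Its projective analogue, for weak approximation and rational connectedness, is \cite[Theorem~2.14]{Has}.

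\begin{restatable}{thm}{thmconverse}\label{thm:converse}
Let $X$ be a smooth, geometrically integral, quasi-projective $K$-variety with $X(K)\ne\emptyset$. If $X$ satisfies strong approximation off some finite set of places, then $X$ is $\Aff^1$-connected.
\end{restatable}

Section~\ref{sec:gluing} contains the gluing method behind all these results. As in the bend-and-break arguments of \cite{GHMS} and \cite{Kol}, its input is a family of solutions which pass through a fixed general point and degenerate as a parameter $\mu$ tends to $0$. We do not pass to the limit. We replace $\mu$ by a function of $t$ vanishing at infinity, and move the fixed point just enough for the result to be polynomial. The correction comes from a Laurent splitting, as in formal patching \cite{Har} and in the gluing of sprays in Oka theory \cite[Chapter~5]{For}.

Section~\ref{sec:dioph} applies the method to Diophantine sets, and proves Theorems~\ref{thm:degree}, \ref{thm:dichotomy} and~\ref{thm:places} and Corollary~\ref{cor:monic}. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}.

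\subsection*{Notation}

All fields have characteristic zero. For a field $L$, we view the space $L[t]_{\le n}$ of polynomials of degree at most $n$ as an affine space. The degree extends to $L((1/t))$ as the opposite of the valuation. We write $\ord$ for the valuation of $L((\mu))$.

Let $k\subset F$ be fields and let $u$ be a finite tuple of elements of $F$. The \emph{locus of $u$ over $k$} is the smallest closed $k$-subvariety of affine space containing $u$. It is irreducible of dimension $\trdeg_k k(u)$, and its points in any extension of $k$ satisfy every polynomial equation over $k$ that $u$ satisfies. For a tuple of polynomials $f$, the locus of $f$ and the field $k(f)$ are those of its tuple of coefficients.

\section{A gluing method for integral points}\label{sec:gluing}

\subsection{Two standard facts}

\begin{fact}\label{fact:taylor}
Let $k\subset\Omega$ be fields and let $x_1,\dots,x_\delta\in\Omega$ be algebraically independent over $k$. There is a homomorphism of $k$-algebras $\theta:\Omega\to\Omega[[y_1,\dots,y_\delta]]$ such that $\theta(x_i)=x_i+y_i$, and such that $\theta(u)$ has constant term $u$ for every $u\in\Omega$.
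\end{fact}

\begin{proof}
Complete the $x_i$ to a transcendence basis of $\Omega$ over $k$. The partial derivatives with respect to $x_1,\dots,x_\delta$ extend uniquely to derivations $\partial_1,\dots,\partial_\delta$ of $\Omega$, and these commute. Put $\theta(u)=\sum_I\partial^I(u)\,y^I/I!$.
\end{proof}

\begin{fact}\label{fact:arc}
Let $T$ be an irreducible affine variety over an algebraically closed field $\Omega$, let $\varphi:T\to\PP^l$ be a morphism, and let $P$ be a closed point of $\overline{\varphi(T)}$. There is a point of $T(\Omega((\mu)))$ whose image under $\varphi$ specialises to $P$ at $\mu=0$. In particular, every non-constant regular function on $T$ has negative order at some point of $T(\Omega((\mu)))$.
\end{fact}

\begin{proof}
Choose a projective closure $\overline T$ to which $\varphi$ extends, and a point $Q\in\overline T$ above $P$. If $Q\in T$, take the constant point $Q$. Otherwise take an irreducible curve through $Q$ meeting $T$, and complete its normalisation at a point above $Q$.
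\end{proof}

\subsection{A gluing lemma}

In this subsection we fix fields $k\subset\Omega$ and put $\Lambda=\Omega[[\mu,s]][1/\mu]$. In the applications, $s$ is a local coordinate on the base curve and $\mu$ is the parameter of a degenerating family of solutions.

\begin{defi}\label{def:pinned}
An element $\alpha=(\alpha_1,\dots,\alpha_M)\in\Lambda^M$ is \emph{pinned over $k$} if the following conditions hold for some $\delta\le M$, after renumbering the coordinates:
\begin{enumerate}[label=(\roman*)]
\item the value $x=\alpha|_{s=0}$ does not depend on $\mu$, that is, $x\in\Omega^M$;
\item $x_1,\dots,x_\delta$ are algebraically independent over $k$;
\item for each $i>\delta$ there is $P_i\in k[[s]][X_1,\dots,X_\delta,Y]$ such that
\[
P_i(\alpha_1,\dots,\alpha_\delta,\alpha_i)=0
\qquad\text{and}\qquad
\frac{\partial P_i}{\partial Y}(x_1,\dots,x_\delta,x_i)\Big|_{s=0}\ne0.
\]
\end{enumerate}
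\end{defi}

Let $w$ and $\eps$ be new variables, and put $z=1/w$. We use the rings
\[
B=\Omega[[w,\eps]],\qquad \RR^+=\Omega[z][[\eps]],\qquad \RR=\Omega((w))[[\eps]].
\]
They are $\eps$-adically complete domains, and the first two are subrings of the third. Splitting each coefficient of $\eps^j$ gives
\[
\RR=\RR^+\oplus wB .
\]
The two projections, written $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$, are $\Omega[[\eps]]$-linear.

\begin{prop}\label{prop:gluing}
Let $\alpha$ be pinned over $k$. Write $\alpha=x+s\mu^{-c}\beta$ with $c\ge1$ and $\beta\in\Omega[[\mu,s]]^M$, and put $\rho=\eps^{c+1}$. Let $\lambda\in\Omega[z]$ be monic of degree $N\ge1$, and let $h$ be either $1$ or $z$. Then there is a homomorphism of $k$-algebras $\Psi:\Lambda\to\RR[1/\eps]$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Psi(\mu)=\eps/\lambda$, and $\Psi(u)\in u(0)+\eps wB$ for every $u\in\Omega[[\mu]]$;
\item $\Psi\big(\sum_ju_js^j\big)=\sum_j\Psi(u_j)(\rho h)^j$ for all $u_j\in\Omega[[\mu]]$;
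\item $\Psi(\alpha)\in(\RR^+)^M$.
\end{enumerate}
If moreover $h=1$, or $\alpha$ is polynomial in $s$, then $\Psi(\alpha)\in\Omega[[\eps]][z]^M$.
\end{prop}

\begin{proof}
We first construct a family of homomorphisms satisfying (a) and (b). Let $\theta$ be given by Fact~\ref{fact:taylor}. Applied to the coefficients, it gives a homomorphism $\Omega[[\mu,s]]\to\Omega[[y_1,\dots,y_\delta,\mu,s]]$. For $\eta\in(\eps wB)^\delta$, compose it with the substitution
\[
y_i\mapsto\eta_i,\qquad \mu\mapsto\eps/\lambda,\qquad s\mapsto\rho h .
\]
This is defined because all the substituted elements lie in $\eps\RR$. We obtain a homomorphism of $k$-algebras $\Psi_\eta:\Omega[[\mu,s]]\to\RR$. As $\lambda$ is a unit of $\RR$, it extends to $\Lambda\to\RR[1/\eps]$. It satisfies (b) by construction, and (a) because $\eta_i$ and $\eps/\lambda$ lie in $\eps wB$. By the choice of $\rho$,
\begin{equation}\label{eq:psi}
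\Psi_\eta(\alpha)=\Psi_\eta(x)+\eps h\lambda^c\,\Psi_\eta(\beta).
\end{equation}
In particular $\Psi_\eta(\alpha)$ lies in $\RR^M$ and is congruent to $x$ modulo $\eps$.

Next we choose $\eta$. For $i\le\delta$ we have $\Psi_\eta(x_i)=x_i+\eta_i$. By \eqref{eq:psi}, the first $\delta$ coordinates of $\Psi_\eta(\alpha)$ therefore lie in $\RR^+$ if and only if
\begin{equation}\label{eq:fixed}
\eta_i=-\eps\big[h\lambda^c\,\Psi_\eta(\beta_i)\big]_-\qquad(1\le i\le\delta).
\end{equation}
If $\eta\equiv\eta'$ modulo $\eps^j$, then $\Psi_\eta(\beta)\equiv\Psi_{\eta'}(\beta)$ modulo $\eps^j$, so the right-hand sides of \eqref{eq:fixed} for $\eta$ and $\eta'$ agree modulo $\eps^{j+1}$. The right-hand side thus defines a contraction of the $\eps$-adically complete space $(\eps wB)^\delta$. Let $\eta$ be its fixed point, and put $\Psi=\Psi_\eta$.

Now let $i>\delta$. By (b), $\Psi$ maps $k[[s]]$ into $\RR^+$. Applying $\Psi$ to the coefficients of $P_i(\alpha_1,\dots,\alpha_\delta,Y)$ hence gives a polynomial $Q_i\in\RR^+[Y]$, and $Q_i(\Psi(\alpha_i))=0$. Modulo $\eps$, the polynomial $Q_i$ is $P_i(x_1,\dots,x_\delta,Y)|_{s=0}\in\Omega[Y]$, which has $x_i$ as a simple root. By Hensel's lemma, $Q_i$ has a root in $\RR^+$ congruent to $x_i$, and it has only one such root in $\RR$. So $\Psi(\alpha_i)\in\RR^+$, which proves (c).

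Finally, if $h=1$ or if $\beta$ is polynomial in $s$, then (a), (b) and \eqref{eq:psi} show that $\Psi(\alpha)\in(z^eB)^M$ for some $e\ge0$. The elements of $z^eB\cap\RR^+$ are the polynomials in $z$ of degree at most $e$ over $\Omega[[\eps]]$.
\end{proof}

\section{Diophantine sets of polynomials}\label{sec:dioph}

Throughout this section, $D\subset\CC[t]^r$ is a Diophantine set and $V\subset\Aff^M_{\CC[t]}$ is a presentation of $D$ of dimension $d$. Note that $d\le M$.

\subsection{Preliminary results}

The first lemma lets us pass between subvarieties of $D$ and solutions over larger fields of constants.

\begin{lem}\label{lem:generic}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $\ddim D>e$, there are an extension $F/\CC$ and $\sigma\in V(F[t])$ with $\trdeg_\CC\CC(\pi\sigma)>e$.
\item If $D$ contains an irreducible locally closed subvariety $W\subset\CC[t]_{\le n}^r$, there are an extension $F/\CC$ and $\sigma\in V(F[t])$ such that the locus of $\pi\sigma$ over $\CC$ is $\overline W$.
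\item If $L/\CC$ is an extension and $\sigma\in V(L[t])$, then $D$ contains a dense open subset of the locus of $\pi\sigma$ over $\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
The points of $V(\CC[t])$ of degree at most $j$ form an affine algebraic set $\Sigma_j$, and $D=\bigcup_j\pi(\Sigma_j)$. In (1), some irreducible component of some $\Sigma_j$ has an image of dimension greater than $e$. In (2), $W$ is not a countable union of proper closed subsets, so some irreducible component of some $\Sigma_j\cap\pi^{-1}(W)$ dominates $W$. In both cases, take for $\sigma$ the generic point of this component. In (3), all complex points of the locus of $\sigma$ belong to $V(\CC[t])$, and we conclude by Chevalley's theorem on constructible images.
\end{proof}

Let $F/\CC$ be an extension and let $\sigma\in V(F[t])$. We attach to $\sigma$ the following data:
\begin{itemize}
\item an element $t_0$ transcendental over $F$, and the point $x=\sigma(t_0)\in F(t_0)^M$;
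\item the algebraic closure $\Omega$ of $\CC(t_0,x)$ in an algebraic closure of $F(t_0)$;
\item the locus $T_\sigma$ of $\sigma$ over $\Omega$.
\end{itemize}
Thus $T_\sigma$ is a family of solutions which all take the value $x$ at $t_0$. Since $x$ is a point of the generic fibre of $V$, the field $\Omega$ has transcendence degree at most $d$ over $\CC(t_0)$. Hence
\begin{equation}\label{eq:dim}
\dim\overline{\pi(T_\sigma)}=\trdeg_\Omega\Omega(\pi\sigma)\ \ge\ \trdeg_\CC\CC(\pi\sigma)-d .
\end{equation}

The next proposition turns a pole in the parameter of this family into a pole at $t=\infty$.

\begin{prop}\label{prop:subst}
Suppose that the components of $\sigma$ have degree at most $n$. Let $\alpha\in T_\sigma(\Omega((\mu)))$, viewed as an element of $\Omega((\mu))[t]^M$, and let $N>n$. There are an extension $L/\Omega$ and an embedding $\Phi:\Omega((\mu))\to L((1/t))$ over $\CC(t_0)$ with the following properties. For $f=\sum u_jt^j\in\Omega((\mu))[t]$, write $\tilde f=\sum\Phi(u_j)t^j$.
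\begin{enumerate}[label=(\arabic*)]
\item For every $u\ne0$ we have $\deg\Phi(u)=-N\ord(u)$.
\item The components of $\tilde\alpha$ are polynomials in $t$, and $\tilde\alpha\in V(L[t])$.
\item Let $f$ be a non-zero component of $\alpha$. Write $f=\mu^{-a}(g+O(\mu))$, with $g\in\Omega[t]$ non-zero of degree $m$. Then $\deg\tilde f=m+aN$.
\item If $a\ge1$ in (3), then the leading coefficient of $\tilde f$ is transcendental over $\CC$, and $\trdeg_\CC\CC(\tilde f)\ge N$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=\CC(t_0)$ and $s=t-t_0$. We first check that $\alpha$ is pinned over $k$. Renumber the coordinates so that $x_1,\dots,x_\delta$ is a transcendence basis of $k(x)$ over $k$. For $i>\delta$, clear denominators in the minimal polynomial of $x_i$ over $k(x_1,\dots,x_\delta)$. This gives $P_i\in\CC[t,X_1,\dots,X_\delta,Y]$ such that $x_i$ is a simple root of $P_i(t_0,x_1,\dots,x_\delta,Y)$. As $t_0$ is transcendental over $F$, we have
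\[
P_i(t,\sigma_1,\dots,\sigma_\delta,\sigma_i)=0\qquad\text{in }F[t].
\]
These identities, the equations of $V$ and the equality $\sigma(t_0)=x$ are polynomial equations over $\Omega$ in the coefficients of $\sigma$. They therefore hold for $\alpha$. So $\alpha$ is pinned, and $\alpha\in V(\Omega((\mu))[t])$.

Let $\Omega'=\Omega(\ell_1,\dots,\ell_N)$, where the $\ell_j$ are indeterminates, and let $\lambda=z^N+\ell_1z^{N-1}+\dots+\ell_N$. Apply Proposition~\ref{prop:gluing} over $\Omega'$, with $h=z$. Put $L=\Omega'((\eps))$, and identify $L((w))$ with $L((1/t))$ through
\[
t=t_0+\rho z .
\]
The homomorphism $\Psi$ maps $\Omega((\mu))[t]$ into the ring $B[1/\eps w]$, which is a subring of $L((w))$, and it sends $t=t_0+s$ to $t$. Let $\Phi$ be its restriction to $\Omega((\mu))$. Then $f\mapsto\tilde f=\Psi(f)$ is a homomorphism of $\CC[t]$-algebras, so $\tilde\alpha$ satisfies the equations of $V$. By the last assertion of Proposition~\ref{prop:gluing}, its components lie in $L[z]=L[t]$. This proves (2).

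If $u=\kappa\mu^e+O(\mu^{e+1})$ with $\kappa\in\Omega^\times$, property (a) gives
\begin{equation}\label{eq:lead}
\Phi(u)=\kappa\,\eps^e w^{Ne}\big(1+O(w)\big)=\kappa\,(\eps\rho^N)^e\,t^{-Ne}\big(1+O(1/t)\big).
\end{equation}
This proves (1).

For (3), write $f=\sum_{j=0}^nf_js^j$ with $f_j\in\Omega((\mu))$. The least order of the $f_j$ is $-a$, and $m$ is the largest index at which it is attained. A non-zero term $\Phi(f_j)s^j$ has degree $j-N\ord(f_j)$. If $\ord(f_j)>-a$, this is at most $n+(a-1)N<aN$. So the term of index $m$ has strictly the largest degree, namely $m+aN$.

Suppose now that $a\ge1$. By \eqref{eq:lead}, the leading coefficient of $\tilde f$ lies in $\Omega^\times\cdot(\eps\rho^N)^{-a}$, so it is transcendental over $\CC$. Let $j$ be the least index with $\ord(f_j)<0$, and write $f_j=\kappa\mu^{-b}+O(\mu^{1-b})$ with $b\ge1$ and $\kappa\ne0$. Consider
\[
G=\eps^b\rho^{-j}\tilde f=\sum_l\eps^b\rho^{\,l-j}\Phi(f_l)\,z^l .
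\]
The terms with $l<j$ have degree less than $j$ in $z$. The term with $l=j$ lies in $\kappa z^j\lambda^b+\eps\RR$. The terms with $l>j$ lie in $\eps\RR$, because $\Phi(f_l)\in\eps^{-c}\RR$. Hence, for $l\ge j$, the coefficient of $z^l$ in $G$ lies in $\Omega'[[\eps]]$, and it reduces modulo $\eps$ to the coefficient of $z^l$ in $\kappa z^j\lambda^b$.

The $\ell_i$ are algebraic over the field generated by the coefficients of $\kappa\lambda^b$. So we can choose $N$ coefficients of $G$ whose reductions are algebraically independent over $k$. These coefficients are algebraically independent over $k(\eps)$: a relation over $k[\eps]$ that is not divisible by $\eps$ would reduce to a non-trivial relation over $k$. They lie in $\CC(t_0,\eps,\tilde f)$, and therefore $\trdeg_\CC\CC(\tilde f)\ge N$.
\end{proof}

\subsection{The dichotomy}

We recall the statement to be proved.

\thmdichotomy*

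\begin{proof}
Suppose that $\ddim D>d$. By Lemma~\ref{lem:generic}(1), there is $\sigma\in V(F[t])$ with $\trdeg_\CC\CC(\pi\sigma)>d$. By \eqref{eq:dim}, some coefficient of the first component is a non-constant function on $T_\sigma$. Fact~\ref{fact:arc} gives $\alpha\in T_\sigma(\Omega((\mu)))$ at which this coefficient has a pole. Thus $\pi\alpha=\mu^{-a}(g+O(\mu))$ with $a\ge1$ and $g\ne0$. Put $m=\deg g$.

For every large $N$, Proposition~\ref{prop:subst} gives $\tilde\alpha\in V(L[t])$ such that $\pi\tilde\alpha$ has degree $m+aN$. The locus of $\pi\tilde\alpha$ over $\CC$ has dimension at least $N$, and the leading coefficient is not constant on it. By Lemma~\ref{lem:generic}(3), a dense open subset of this locus lies in $D$. After removing the zeros of the leading coefficient, it is the variety required in (ii).
\end{proof}

Over $\mathbf R[t]$ the argument breaks down at the choice of $\alpha$, since a real family of solutions need not have a real branch at infinity.

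\subsection{Conditions on degrees}

To treat the relation $\deg f\ne\deg g$ and congruences on the degree, we need some control over the integer $m$. It comes from the following count.

\begin{lem}\label{lem:flag}
Let $\Omega$ be algebraically closed, and put $E_m=\Omega[t]_{\le m}^r$. Let $C\subset E_n$ be a non-empty closed cone of codimension $e$. For all $m\in\{0,\dots,n\}$ with at most $e$ exceptions, $C$ contains a tuple whose components all have degree exactly $m$.
\end{lem}

\begin{proof}
Put $E_{-1}=0$, $C_m=C\cap E_m$ and $e_m=\dim E_m-\dim C_m$. Then $e_n=e$ and $e_{-1}=0$. Let $Z$ be an irreducible component of $C_m$ of largest dimension. It is a cone, so it contains $0$. The subspace $E_{m-1}$ is the intersection of the $r$ hyperplanes of $E_m$ on which one of the coefficients of $t^m$ vanishes. Hence $\dim C_{m-1}\ge\dim Z-r$, that is, $e_{m-1}\le e_m$. If $m$ is an exception, then $Z$ lies in the union of these hyperplanes, hence in one of them, and so $e_{m-1}\le e_m-1$. This can happen at most $e$ times.
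\end{proof}

\begin{prop}\label{prop:degrees}
Suppose that $D$ contains an irreducible locally closed subvariety $W\ne\{0\}$ of codimension $e$ in $\CC[t]_{\le n}^r$. For all $m\in\{0,\dots,n\}$ with at most $d+e$ exceptions, there is an integer $a\ge0$ such that, for every large $N$, the set $D$ contains a tuple whose components all have degree $m+aN$.
\end{prop}

\begin{proof}
Take $\sigma$ as in Lemma~\ref{lem:generic}(2). As $\pi\sigma\ne0$ and $t_0$ is transcendental over $F$, we have $\pi x\ne0$. Every point $\tau$ of $T_\sigma$ satisfies $(\pi\tau)(t_0)=\pi x$, so $\tau\mapsto[\pi\tau]$ is a morphism $T_\sigma\to\PP(E_n)$. Let $C$ be the cone over the closure of its image. It contains $\pi(T_\sigma)$, so by \eqref{eq:dim} its codimension in $E_n$ is at most $d+e$.

By Lemma~\ref{lem:flag}, for all $m$ with at most $d+e$ exceptions there is $g\in C$ whose components all have degree $m$. Fact~\ref{fact:arc} gives $\alpha\in T_\sigma(\Omega((\mu)))$ such that, after rescaling $g$, we have $\pi\alpha=\mu^{-a}(g+O(\mu))$ for some integer $a$. Evaluating at $t_0$ shows that $a\ge0$. For $N$ large, Proposition~\ref{prop:subst} gives a solution $\tilde\alpha$ such that every component of $\pi\tilde\alpha$ has degree $m+aN$. We conclude by Lemma~\ref{lem:generic}(3).
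\end{proof}

We can now answer Question~\ref{question}.

\thmdegree*

\begin{proof}
Suppose that one of the relations $=$, $\le$, $<$ between degrees has a presentation in $\Aff^M_{\CC[t]}$. Substitute $g=t^{M+1}$. The resulting set of polynomials $f$ has a presentation of dimension at most $M$. Its Diophantine dimension is at least $M+1$, and its elements have bounded degree. This contradicts Theorem~\ref{thm:dichotomy}.

Suppose that $D=\{(f,g):\deg f\ne\deg g\}$ has a presentation of dimension $d$, and let $n>d$. The pairs with $\deg f=n-1$ and $\deg g=n$ form a subvariety of $D$ of codimension $1$ in $\CC[t]_{\le n}^2$. As $n+1>d+1$, Proposition~\ref{prop:degrees} gives a pair in $D$ whose two components are non-zero and of the same degree, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monic}]
The sets in (1) and (2) have infinite Diophantine dimension. If they are Diophantine, they satisfy (ii) of Theorem~\ref{thm:dichotomy}. This is impossible for the monic polynomials, and in (2) it shows that $A$ contains an infinite arithmetic progression.

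Let $d$ be the dimension of a presentation of the set in (2), and fix a residue class modulo $q\ge1$. Choose $n\in A$ so large that the class has more than $d$ elements in $\{0,\dots,n\}$. Apply Proposition~\ref{prop:degrees} to the variety of all polynomials of degree $n$, for which $e=0$. We get $m$ in the given class and $a\ge0$ such that $m+aN\in A$ for all large $N$. It remains to take $N$ divisible by $q$.
\end{proof}

\subsection{Application to rings of \texorpdfstring{$S$}{S}-integers}

\thmplaces*

\begin{proof}
Put $R=\mathscr O_{K,S}$. If $p\notin S$, let $\mathfrak p\subset R$ be the corresponding maximal ideal. Then $v_p(f)\ge v_p(g)$ if and only if $uf\in gR$ for some $u\in1+\mathfrak p$. This is a Diophantine condition, because $\mathfrak p$ is finitely generated.

Now let $p\in S$, and suppose that the relation is Diophantine. By Riemann--Roch, there is $t\in R$ whose set of poles is exactly $S$. Then $R$ is a free $\CC[t]$-module of some finite rank $r$. We fix a basis and identify $R$ with $\CC[t]^r$. Expanding the equations in this basis shows that, for each $g\in R$, the set
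\[
D=\{f\in R:v_p(f)\ge v_p(g)\}
\]
has a presentation $V\subset\Aff^M_{\CC[t]}$, with $M$ independent of $g$. Choose $g\ne0$ with $v_p(g)$ so negative that $D$ contains elements $h_0,\dots,h_M$ with pairwise distinct finite valuations at $p$. They span a vector space $W\subset D$ of dimension $M+1$.

By Lemma~\ref{lem:generic}(2), there is $\sigma\in V(F[t])$ with $\pi\sigma=\sum u_jh_j$, where $u_0,\dots,u_M$ are algebraically independent over $\CC$. The $u_j$ are $\CC$-linear forms in the coefficients of $\sigma$. They thus define regular functions on $T_\sigma$, and the identity $\pi=\sum u_jh_j$ holds on $T_\sigma$. By \eqref{eq:dim}, one of these functions is not constant. By Fact~\ref{fact:arc}, it has a pole at some $\alpha\in T_\sigma(\Omega((\mu)))$.

Apply Proposition~\ref{prop:subst} to $\alpha$. Let $e=-v_p(t)\ge1$, and choose a uniformiser $\varpi$ of the completion of $K$ at $p$ such that $\varpi^e=1/t$. Both $L\otimes_\CC R$ and $L((1/t))$ embed in $L((\varpi))$, whose valuation we still denote by $v_p$. In this field,
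\[
\pi\tilde\alpha=\sum_j\Phi(u_j(\alpha))\,h_j .
\]
The non-zero terms of the sum have valuations $eN\ord(u_j(\alpha))+v_p(h_j)$. For $N$ large these are pairwise distinct, and their minimum tends to $-\infty$ with $N$. So $v_p(\pi\tilde\alpha)<v_p(g)$ for some $N$. This inequality expresses the non-vanishing of some $\CC$-linear form in the coefficients of $\pi\tilde\alpha$. By Lemma~\ref{lem:generic}(3), it holds for some element of $D$, contrary to the definition of $D$.
\end{proof}

\section{Varieties satisfying strong approximation}\label{sec:converse}

In this section we use Proposition~\ref{prop:gluing} with $h=1$. It then produces affine lines in the generic fibre, instead of new integral points.

\thmconverse*

\subsection{Reduction to a family of sections}

We may assume that $\dim X\ge1$. As $X(K)\ne\emptyset$, strong approximation off $S$ persists when $S$ is enlarged. We may therefore assume that $S$ is non-empty, that $X$ has a smooth quasi-projective model $\mathscr X$ over $R=\mathscr O_{K,S}$ with $\mathscr X(R)\ne\emptyset$, and that some $t\in R$ defines an \'etale map $\Spec R\to\Aff^1$.

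Let $\mathfrak p$ be a maximal ideal of $R$. By smoothness, the integral adelic points with a given image in $\mathscr X(R/\mathfrak p^2)$ form a non-empty open set. Strong approximation thus shows that $\mathscr X(R)\to\mathscr X(R/\mathfrak p^2)$ is surjective.

By Jouanolou's lemma \cite[Lemme~1.5]{Jou}, every quasi-projective variety is the base of a torsor under a vector bundle whose total space is affine. Let $\mathscr V\to\mathscr X$ be such a torsor. Its pull-back along an $R$-point is a trivial torsor under a projective $R$-module. So $\mathscr V(R)\to\mathscr V(R/\mathfrak p^2)$ is also surjective for every $\mathfrak p$. Embed $\mathscr V$ in $\Aff^M_R$, let $V$ be its generic fibre, and put $d=\dim V$. Since $V\to X$ is surjective, it suffices to show that $V$ is $\Aff^1$-connected.

The pairs formed by an ideal $\mathfrak p$ and a point of $\mathscr V(R/\mathfrak p^2)$ are the complex points of a variety $J$. It is a torsor over $\mathscr V$ under the relative tangent bundle, so it is irreducible of dimension $2d+1$. The set $\mathscr V(R)$ is a countable union of algebraic sets, each consisting of the points whose coordinates lie in a fixed finite-dimensional subspace of $R$. As $\CC$ is uncountable, one of these sets has an irreducible component $\Sigma$ such that the jet map
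\[
\Sigma\times\Spec R\longrightarrow J
\]
is dominant.

\subsection{Construction of affine lines}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write the generic point of $\Sigma$ as $\sigma=\sum_lu_le_l$, where the $e_l\in R$ are linearly independent over $\CC$ and $u_l\in\CC(\Sigma)^M$. Let $k$ be the copy of $K$ in the function field of $\Sigma\times\Spec R$. Taylor expansion with respect to $d/dt$ is a homomorphism of $\CC$-algebras $\tau:K\to k[[s]]$. Write
\[
\sum_lu_l\,\tau(e_l)=x+vs+O(s^2).
\]
As the jet map is dominant, $x$ is the generic point of $V$ and $\trdeg_kk(x,v)=2d$.

Renumber the coordinates so that $x_1,\dots,x_d$ is a transcendence basis of $k(x)$ over $k$. For $i>d$, the minimal polynomial of $x_i$ gives an equation $P_i(X_1,\dots,X_d,X_i)=0$ of $\mathscr V$, with coefficients in $R$, whose derivative with respect to $X_i$ does not vanish at $x$. Differentiating it along $\sigma$ shows that $v_i\in k(x,v_1,\dots,v_d)$. So $v_1,\dots,v_d$ are algebraically independent over $k(x)$.

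Put $r_i=v_i/v_1$ for $1\le i\le d$. Let $\Omega$ be the algebraic closure of $k(x,r_2,\dots,r_d)$, and let $T$ be the locus of $(u_l)$ over $\Omega$. The coordinates of $x$ and $v$ are $k$-linear forms in those of the $u_l$, so they define functions on $T$. On $T$, the point $x$ is constant, we have $v_i=r_iv_1$ for $i\le d$, and $v_1$ is not constant. By Fact~\ref{fact:arc}, there is a point $(u_l(\mu))\in T(\Omega((\mu)))$ at which
\[
v_1=\kappa\mu^{-b}+O(\mu^{1-b}),\qquad b\ge1,\quad\kappa\in\Omega^\times .
\]
Put $\alpha=\sum_lu_l(\mu)\tau(e_l)\in\Lambda^M$. It satisfies the equations of $\mathscr V$, their coefficients being expanded by $\tau$. In particular it is pinned over $k$, with $\delta=d$.

Apply Proposition~\ref{prop:gluing} with $\lambda=z$ and $h=1$, and note that $b\le c$. Put $L=\Omega((\eps))$. The map $\iota=\Psi\circ\tau$ embeds $K$ in $k[[\eps]]\subset L$, and
\[
\gamma=\Psi(\alpha)\in\Omega[[\eps]][z]^M
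\]
is a morphism $\Aff^1_L\to V\otimes_{K,\iota}L$. Since $\gamma=[\gamma]_+$, properties (a) and (b) give, for $i\le d$,
\[
\gamma_i\equiv x_i+\kappa r_i\,\rho\,\eps^{-b}z^b\pmod{\rho\,\eps^{1-b}} .
\]
Put $\Delta_i=\gamma_i(1)-\gamma_i(0)$. Then $\Delta_1$ has $\eps$-adic valuation $c+1-b>0$, and modulo $\eps$ we have $\gamma_i(0)\equiv x_i$ and $\Delta_i/\Delta_1\equiv r_i$.

Consider the $\eps$-adic valuation on the field $K'=\iota(K)(\gamma(0),\gamma(1))$. It is non-trivial. It is trivial on $\iota(K)$, which reduces isomorphically to $k$. Its residue field contains $x_1,\dots,x_d,r_2,\dots,r_d$, which are $2d-1$ algebraically independent elements over $k$. Lifts of these elements, together with $\Delta_1$, are algebraically independent over $\iota(K)$. So $K'$ has transcendence degree at least $2d$ over $\iota(K)$, and $(\gamma(0),\gamma(1))$ lies above the generic point of $V\times_KV$.

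Let $Y$ be the locus of the coefficients of $\gamma$ over $K\simeq\iota(K)$. It comes with a morphism $Y\times\Aff^1\to V$, and evaluation at $0$ and $1$ is a dominant map $Y\to V\times V$. Hence $V$, and therefore $X$, is $\Aff^1$-connected.
\end{proof}

\end{document}
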